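# Unbiased subtraction of correlated magnetic noise with weak witnesses, and the sensitivity limit of gravitational-wave background searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic noise that is correlated between distant detectors can mimic a gravitational-wave background. Wiener filtering was recently demonstrated on a loud coherent injection in LIGO, but with noisy magnetometers it leaves a bias that does not average away. We construct a subtraction whose residual has exactly zero mean for any magnetometer coherence, any unknown complex coupling and any statistics of the global field. For Gaussian noise we calculate its sensitivity in closed form. If the coupling is constant over $N$ Fourier coefficients, the usual variance formula holds with $N$ replaced by $N_{\rm eff}=\langle\max(N-G_1-\dots-G_r,0)\rangle$. Here $r$ is the number of field components, and the $G_i$ are independent geometric random variables whose means are the inverse squared canonical coherences between the sites. We prove that, over a long observation, no analysis of the same channels can guarantee a higher detection probability. In an example where Wiener filtering leaves 81% of the contamination, the new method leaves none and widens the error bar by less than 1.5%.

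## I. Introduction

Searches for an isotropic gravitational-wave background (GWB) cross-correlate the strain of distant detectors and assume that their noise is independent [1]. Schumann resonances are coherent over the whole Earth and couple magnetically to the instruments, so they violate this assumption [2,3].

Janssens et al. [4] studied the problem by injecting a coherent magnetic field at LIGO Hanford and LIGO Livingston. A Wiener filter removed the visible strain coherence. Their data also indicated that the phase of the coupling, which noise budgets omit, differs between the sites. The injection was about $10^4$ times stronger than the natural field, so the magnetometers were almost perfect witnesses. Whether subtraction works under realistic conditions was left open.

Earlier work shows why this is difficult. Wiener filtering fails when the witness signal-to-noise ratio is low [3,5]. Subtraction with a separately measured coupling is limited by the error of that measurement [3]. Joint fits of the GWB and the magnetic noise [6,7] model the coupling as a real power law that is constant in time. A joint fit is also used in the latest LIGO-Virgo-KAGRA search, which finds no evidence of contamination [8].

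Here we remove the need for both a loud witness and a spectral model of the coupling. The extra information lies in the cross spectra between the strain at one site and the magnetometers at the other.

Several ingredients are known. Using a distant sensor in this way is the remote-reference method of magnetotellurics [9], a form of instrumental-variable estimation. The associated determinant identity is used in factor analysis and in causal inference with proxies [10,11]. The mean value property of analytic functions has been used to correct for measurement error [12], and unbiased instrumental-variable estimation has been studied for a first stage of known sign [13]. Our lower bound follows the usual projection approach to problems with many nuisance parameters [14,15], and uses the decomposition of polynomials on matrices described in [16]. To our knowledge, the optimal weight, the formula for $N_{\rm eff}$ and the resulting sensitivity limit are new.

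In Sec. II we set up the noise model. In Sec. III we construct the subtraction and prove that it is unbiased. In Sec. IV we give its sensitivity and show that it is optimal. Sec. V compares it with Wiener filtering, and Sec. VI discusses limitations. The two longer proofs are in the appendices. All results are analytic; no data or simulations are used.

## II. Correlated noise with imperfect witnesses

### A. Data model

We divide the data into blocks of duration $T$ and bandwidth $\Delta f$, within which the coupling is constant. A block contains $N=T\Delta f$ Fourier coefficients per channel, normalized so that their mean square is the power spectral density (PSD).

Each site $I=1,2$ has $r$ witness channels, one per component of the global field. A horizontal Schumann field has $r=2$. We set $p=r+1$ and assume $N\ge p$. The strain $s_I\in\mathbb C^N$ and the witnesses $w_I\in\mathbb C^{N\times r}$ are

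$$
s_I=h_I+n_I+m_IK_I,\qquad w_I=m_I+\eta_I. \tag{1}
$$

Here $h_I$ is the GWB, $m_I$ is the global field, and $n_I,\eta_I$ are local noise. The coupling $K_I\in\mathbb C^r$ is unknown and may differ in every block. We make two assumptions.

**(A1)** The pair $(h_1,h_2)$ has zero mean and finite variance, is independent of all noise, and satisfies $\langle h_{1j}^*h_{2k}\rangle=\theta\,\delta_{jk}$.

**(A2)** The local noise $(n_1,\eta_1)$ is independent of $(m_1,m_2,n_2,\eta_2)$. Its distribution is unchanged when it is multiplied by an overall phase.

For a power-law background of amplitude $\Omega$,

$$
\theta=\Gamma\Omega,\qquad \Gamma=\gamma(f)S_0(f)\,(f/f_{\rm ref})^\alpha,
$$

where $\gamma$ is the overlap reduction function and $S_0=3H_0^2/(10\pi^2f^3)$.

Phase invariance is the usual property of narrowband Fourier coefficients of stationary noise. Assumption (A2) allows any correlation between $n_I$ and $\eta_I$, so local magnetic sources may reach the strain through a different coupling than the global field. The global field may be non-Gaussian and non-stationary.

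### B. Residual of the Wiener filter

Consider the model of [3], in which $m_1=m_2$ and all other terms are independent. Let each field component have PSD $P_m$ and each sensor have noise PSD $P_\eta$. The magnitude of the coherence between the sites' witnesses is then $c=P_m/(P_m+P_\eta)$.

With unlimited training data the Wiener filter converges to $cK_I$. The cleaned cross spectrum is therefore

$$
\theta+(1-c)^2P_m\,K_1^\dagger K_2. \tag{2}
$$

The second term is independent of observing time. It is negligible for the injection of [4], where $c\approx1$, but for small $c$ it is nearly the whole contamination.

## III. Noise subtraction

### A. Remote-reference filter

Let $X_I=(s_I,w_I)$ and form the cross-site matrices

$$
Z=X_1^\dagger X_2\in\mathbb C^{p\times p},\qquad Z_w=w_1^\dagger w_2\in\mathbb C^{r\times r}.
$$

The remote-reference estimates of the couplings are $\hat K_1=(w_2^\dagger w_1)^{-1}w_2^\dagger s_1$ and $\hat K_2=(w_1^\dagger w_2)^{-1}w_1^\dagger s_2$. Cross-correlating the cleaned strains gives

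$$
\hat\theta=\frac{(s_1-w_1\hat K_1)^\dagger(s_2-w_2\hat K_2)}{N-r}
=\frac{\det Z}{(N-r)\det Z_w}. \tag{3}
$$

This is not yet a usable statistic. The denominator can be close to zero, and already for $r=1$ the variance of $\hat\theta$ in Gaussian noise diverges logarithmically.

The natural remedy is to weight each block by $|Z_w|^2$, but this brings back a bias. Define

$$
u_I=s_I-w_IK_I .
$$

For $r=1$, stationary Gaussian noise and no GWB, Wick's theorem gives

$$
\langle|Z_w|^2\hat\theta\rangle=N\langle w_1^*w_2\rangle\langle u_1^*w_1\rangle\langle w_2^*u_2\rangle,
$$

with single-coefficient spectra on the right. This is generally nonzero, and it accumulates over blocks.

### B. Unbiased combination of blocks

The bias disappears if the weight is a holomorphic function of the cross spectra.

**Result 1.** *Assume (A1) and (A2). Let $q$ be an entire function of the entries of $Z$, and suppose that the expectation values below converge absolutely.*

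*(a) In the absence of a GWB, $\langle q\det Z\rangle=0$.*

*(b) If $q$ depends only on $Z_w$, then for every $\theta$*

$$
\langle W(\hat\theta-\theta)\rangle=0,\qquad W=q(Z_w)\det Z_w. \tag{4}
$$

*Proof.* (a) Multiply the local noise at site 1 by a complex number $\zeta^*$. The cross-site matrix becomes

$$
Z(\zeta)=(K_1,\mathbb 1_r)^\dagger m_1^\dagger X_2+\zeta\,(n_1,\eta_1)^\dagger X_2 .
$$

By (A2), the distribution of $Z(\zeta)$ is the same for all $|\zeta|=1$. For each realization, $q(Z(\zeta))\det Z(\zeta)$ is entire in $\zeta$, so its average over the unit circle equals its value at $\zeta=0$. That value is zero because $Z(0)$ has rank at most $r$.

(b) Write $\det Z=s_1^\dagger\,\Xi\,s_2$, where

$$
\Xi=(\det Z_w)\mathbb 1_N-w_2\,\mathrm{adj}(Z_w)\,w_1^\dagger,\qquad \mathrm{tr}\,\Xi=(N-r)\det Z_w .
$$

Neither $\Xi$ nor $q$ involves $h_I$. By (A1), averaging $q\det Z$ over the GWB gives its value at $h_I=0$ plus $\theta\,q\,\mathrm{tr}\,\Xi$. The first term has zero mean by (a), and Eq. (4) follows. ∎

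The proof uses the linear magnetic coupling at site 1 only. At the other site the coupling may be nonlinear or vary within the block.

Combining blocks $b$ with fixed weights $\omega_b$ gives the estimator

$$
\hat\Omega=\frac{\sum_b\omega_b\Gamma_b\,\mathrm{Re}(W_b\hat\theta_b)}{\sum_b\omega_b\Gamma_b^2\,\mathrm{Re}\,W_b}. \tag{5}
$$

It solves $\sum_b\omega_b\Gamma_b\,\mathrm{Re}[W_b(\hat\theta_b-\Gamma_b\Omega)]=0$. Every term of this equation has exactly zero mean at the true $\Omega$, so no systematic error builds up as blocks are added. The function $q$ and the weights $\omega_b$ must be chosen independently of the block's own data.

### C. Choice of the weight

To optimize $q$ we now take the $N$ rows of $(X_1,X_2)$ to be independent circular Gaussian vectors with covariance

$$
\Sigma=\begin{pmatrix}\Sigma_1&C\\ C^\dagger&\Sigma_2\end{pmatrix},\qquad \langle Z\rangle=NC .
$$

Without a GWB, $C=(K_1,\mathbb 1_r)^\dagger M(K_2,\mathbb 1_r)$, where $M$ is the witness block of $C$. The noise-only covariances therefore form the set

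$$
\mathcal N=\{\Sigma>0:\ \det C=0,\ \det M\neq0\}.
$$

For $\Sigma\in\mathcal N$, let $\rho_1,\dots,\rho_r\in(0,1)$ be the nonzero singular values of $\Sigma_1^{-1/2}C\,\Sigma_2^{-1/2}$. These are the canonical coherences between the sites. Let $\bar P_I$ be the PSD of $u_I$.

Every element of $\mathcal N$ arises from Eq. (1) with (A2) satisfied. To see this, write the $i$th pair of unit-variance canonical variables as $\sqrt{\rho_i}\,z_i+\sqrt{1-\rho_i}\,e_{Ii}$ with independent standard $z_i$ and $e_{Ii}$. The $z_i$ supply the global field and everything else is local.

For a square matrix $Y$, define coefficients $c_k(Y)$ and an entire function $\Phi$ by

$$
\frac1{\det(\mathbb 1+tY)}=\sum_{k\ge0}c_k(Y)t^k,\qquad
\Phi(Y)=\sum_{k\ge0}\frac{c_k(Y)}{(p+k)!}. \tag{6}
$$

Zero eigenvalues of $Y$ do not affect $\Phi$. For an $r\times r$ matrix,

$$
\Phi(Y)=\pi^{-r}\int_{|\xi|<1}(1-|\xi|^2)\,e^{-\xi^\dagger Y\xi}\,d^{2r}\xi. \tag{7}
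$$

Indeed, the Gaussian integral for the determinant gives $c_k=\pi^{-r}\int e^{-|\xi|^2}(-\xi^\dagger Y\xi)^k\,d^{2r}\xi/k!$. Replacing $e^{-|\xi|^2}$ by $\max(1-|\xi|^2,0)$ divides the radial integral by $(r+k+1)!$.

Given a reference covariance $\Sigma_0\in\mathcal N$, our statistic is

$$
g=\frac{\det Z}{\det M}\,\Phi(AZ)\prod_{i=1}^r\frac{\rho_i^2}{1-\rho_i^2},\qquad
A=(\Sigma_2-C^\dagger\Sigma_1^{-1}C)^{-1}C^\dagger\Sigma_1^{-1}. \tag{8}
$$

Everything except $Z$ is evaluated at $\Sigma_0$, and $-A$ is the lower-left block of $\Sigma_0^{-1}$. The statistic has the form covered by Result 1(a). An inaccurate reference thus affects the sensitivity but causes no bias, as long as the mean exists.

A simpler form holds when $u_I$ is uncorrelated with $w_I$, which is the limit of weak coupling. Let $A_w$ be the expression for $A$ built from the witness blocks alone. Then

$$
g=(N-r)W\hat\theta,\qquad W=\det(A_wZ_w)\,\Phi(A_wZ_w). \tag{9}
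$$

In terms of the eigenvalues $y_i$ of $A_wZ_w$,

$$
W=1-\frac{1-e^{-y_1}}{y_1}\quad(r=1),
$$

$$
W=1-\frac1{y_1}-\frac1{y_2}+\frac{y_2^2e^{-y_1}-y_1^2e^{-y_2}}{y_1y_2(y_2-y_1)}\quad(r=2).
$$

This weight needs only magnetometer spectra, and by Result 1(b) it is unbiased at any coupling strength. It is used in Eq. (5) with $\omega_b=(N-r)/(\bar P_1\bar P_2)$.

## IV. Sensitivity of the search for an isotropic GWB

### A. Effective number of Fourier coefficients

Let $G_1,\dots,G_r$ be independent, with $\Pr(G_i=k)=\rho_i^2(1-\rho_i^2)^{k-1}$ for $k\ge1$. Define

$$
N_{\rm eff}=\big\langle\max(N-G_1-\dots-G_r,\,0)\big\rangle,\qquad
\mathcal I=\frac{2\Gamma^2N_{\rm eff}}{\bar P_1\bar P_2}. \tag{10}
$$

A Gaussian GWB changes the covariance to $\Sigma+\Omega\Sigma_{\rm GW}$. We call a real function $\psi$ of a block's data *unbiased* if it has finite variance at $\Sigma_0$ and zero mean for all $\Sigma\in\mathcal N$ in some neighborhood of $\Sigma_0$.

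**Result 2.** *The function $\psi_*=2\Gamma\,\mathrm{Re}(g)/(\bar P_1\bar P_2)$ is unbiased, and its variance at $\Sigma_0$ is $\mathcal I$. Every unbiased $\psi$ satisfies*

$$
\partial_\Omega\langle\psi\rangle\big|_{\Omega=0}=\langle\psi\,\psi_*\rangle_{\Sigma_0}. \tag{11}
$$

*Hence $(\partial_\Omega\langle\psi\rangle)^2/\langle\psi^2\rangle\le\mathcal I$, with equality for $\psi=\psi_*$.*

The proof is in Appendix A. The result is exact for every $N\ge p$ and all coherences.

The error on $\Omega$ from one block is $\mathcal I^{-1/2}$. This is the standard expression, Eq. (5) of [4], with $T\Delta f$ replaced by $N_{\rm eff}$ and $P_I$ by $\bar P_I$. A search that knew $K_I$ and correlated $u_1$ with $u_2$ would have the same error with $N$ in place of $N_{\rm eff}$.

Since $G_i\ge1$ and $\langle G_i\rangle=\rho_i^{-2}$,

$$
N-\sum_i\rho_i^{-2}\le N_{\rm eff}\le N-r. \tag{12}
$$

Not knowing the coupling thus costs at most $\rho_i^{-2}$ Fourier coefficients per field component. Successful subtraction requires $N\rho_i^2\gg1$, whereas the Wiener filter requires a coherence close to one.

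Two explicit cases are

$$
N_{\rm eff}=N-\frac{1-(1-\rho^2)^N}{\rho^2}\qquad(r=1), \tag{13}
$$

$$
N_{\rm eff}=N-\frac{2\,[1-(1-\rho^2)^N]}{\rho^2}+N(1-\rho^2)^{N-1}\qquad(r=2,\ \rho_1=\rho_2=\rho). \tag{14}
$$

### B. Limit for all analyses

Result 2 leaves open whether a biased or Bayesian method could do better. To settle this, consider a fixed set of frequency bins $f$ observed during $L$ epochs, with independent Gaussian blocks.

In bin $f$, the noise covariance of each epoch may be any element of a neighborhood $\mathcal U_f\subset\mathcal N$ of a reference covariance. Let $\mathcal I_f$ be Eq. (10) at that reference, and set

$$
\sigma^{-2}=L\sum_f\mathcal I_f>0 .
$$

We write $F_{\rm G}$ for the standard normal distribution function and $z_a=F_{\rm G}^{-1}(1-a)$.

**Result 3.** *Fix $0<a<1$ and $\lambda>0$, and let $L\to\infty$.*

*(a) Take any sequence of tests whose worst-case false-alarm probability is asymptotically at most $a$. Its worst-case probability of detecting $\Omega=\lambda\sigma$ is asymptotically at most $F_{\rm G}(\lambda-z_a)$. This holds however small the fixed neighborhoods $\mathcal U_f$ are.*

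*(b) Let $\Psi_\nu$ be the sum of $\psi_*$ over the bins of epoch $\nu$. Claim a detection when*

$$
\sum_\nu\Psi_\nu\Big/\Big(\sum_\nu\Psi_\nu^2\Big)^{1/2}>z_a. \tag{15}
$$

*For sufficiently small fixed neighborhoods, the false-alarm probability tends to $a$ uniformly. The limiting worst-case detection probability approaches $F_{\rm G}(\lambda-z_a)$ as the neighborhoods shrink.*

The proof is in Appendix B. Improving on Eq. (10) therefore requires further information, such as more sensors or a trusted model that restricts how the noise varies between blocks.

## V. Noise subtraction: examples

### A. Weak witnesses

We return to the model of Sec. II B with $r=2$. For illustration we take blocks of one week and $1/32$ Hz, so that $N=18\,900$.

Adding the strain channels cannot lower the canonical coherences, so $\rho_i\ge c$. Since $N_{\rm eff}$ increases with each $\rho_i$, Eq. (14) with $\rho=c$ is a lower bound. It is exact for zero coupling. Table I compares the two methods.

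| Witness coherence $c$ | Contamination left by Wiener filter | Contamination left by Eq. (8) | $\sqrt{N/N_{\rm eff}}$ |
|---|---|---|---|
| 0.5 | 25% | 0 | 1.0002 |
| 0.1 | 81% | 0 | 1.005 |
| 0.03 | 94% | 0 | 1.06 |
| 0.01 | 98% | 0 | 1.99 |

*Table I. Values of Eqs. (2) and (14). The last column is the increase in the error bar caused by not knowing the coupling.*

The subtraction also adds some sensor noise to the strain. Let $P_n$ be the PSD of $n_I$ and $\epsilon=|K_I|^2P_m/P_n$. Then $\bar P_I/P_n=1+\epsilon(1-c)/c$.

As an example, take $K_1=K_2$, $\epsilon=10^{-3}$ and $c=0.1$, with flat spectra over 10 Hz and one year of data. Without subtraction the offset is $\epsilon\sqrt{2\times1\,{\rm yr}\times10\,{\rm Hz}}\approx25$ standard deviations. The Wiener filter reduces it to about 20. Our statistic has no offset. Its error bar exceeds that of a search free of magnetic noise by a factor of about $1.009\times1.005<1.015$.

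### B. Loud injection

The injection of [4] is a single waveform seen with coherence close to one, corresponding to $r=1$ and $\rho\to1$. In this limit $\hat K_I$ becomes the frequency-domain Wiener filter, $W\to1$ and $N_{\rm eff}\to N-1$. The method thus reduces to Wiener filtering where that was shown to work. The denominator $N-1$ in Eq. (3) restores the signal power absorbed by the fit, a loss noticed in [3].

After time-domain filtering, Ref. [4] found a residual signal-to-noise ratio of $-7.32$ at $\alpha=-10.2$. Our model produces no such offset, and we do not explain it. Applying Eq. (5) to those data would help to distinguish a filtering artifact from a failure of Eq. (1).

## VI. Conclusion

Correlated magnetic noise can be subtracted without bias even when the magnetometers are dominated by local noise and the coupling is unknown in amplitude, direction and phase. For Gaussian noise the cost is given exactly by Eq. (10), and no method can guarantee a smaller cost under the same assumptions. The calculation needs one small cross-spectral matrix per block.

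The assumptions have practical limits. At one site at least, the coupling must be constant within a block and the witnesses must span all global field components that reach the strain. We have also neglected correlations caused by windowing and overlapping segments.

Optimality is established for Gaussian noise and a good reference covariance. Loud transients can give the exponential weight heavy tails. In that case a constant $q$ remains unbiased and requires only finite polynomial moments.

The method has not been tested on data. The weaker and longer injection proposed in [4] would be a suitable test, especially if independent noise were added to the witness channels to scan the coherence.

## Appendix A: Proof of Result 2

### 1. Coordinates and moments

At each site we make an invertible linear change of channels. Column $0$ becomes $u_I/\sqrt{\bar P_I}$, which is uncorrelated with everything at the other site. Columns $1,\dots,r$ become the canonical variables, scaled to variance $1/(1-\rho_i^2)$. They are linear combinations of the witnesses after their regression on $u_I$ has been removed. Then

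$$
\Sigma_0^{-1}=\begin{pmatrix}\mathbb 1&-A^\dagger\\-A&\mathbb 1\end{pmatrix},\qquad A=\mathrm{diag}(0,\rho_1,\dots,\rho_r).
$$

The change preserves the eigenvalues of $AZ$ and divides $\det Z/\det M$ by $\sqrt{\bar P_1\bar P_2}$. In the new coordinates,

$$
\psi_*=2\tau\,\mathrm{Re}\,g_0,\qquad \tau=\frac{\Gamma}{\sqrt{\bar P_1\bar P_2}},\qquad g_0=\rho_1\cdots\rho_r\,\det Z\;\Phi(AZ). \tag{A1}
$$

Let $\mathbb Q$ be the distribution in which all entries of $X_1$ and $X_2$ are independent standard complex Gaussians. Write $(f,f')=\langle f\,\overline{f'}\rangle_{\mathbb Q}$ and $E_B=\exp\mathrm{tr}(BZ)$. The density of the reference distribution relative to $\mathbb Q$ is $D|E_A|^2$, where $D=\prod_i(1-\rho_i^2)^N$.

For operator norms $\|B\|,\|B'\|<1$, a Gaussian integral gives

$$
(E_B,E_{B'})=\det(\mathbb 1-BB'^\dagger)^{-N}. \tag{A2}
$$

In particular, $B\mapsto E_B$ is a holomorphic map from the unit ball into $L^2(\mathbb Q)$. Its expansion in homogeneous polynomials converges there in $L^2(\mathbb Q)$, locally uniformly in $B$.

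Let $\rho=\mathrm{diag}(\rho_i)$. By Eq. (7) and Jensen's inequality, $|g_0|^4|E_A|^2$ is bounded by a polynomial times an average of $|E_B|^2$ over the matrices

$$
B=\mathrm{diag}\big(0,\sqrt\rho\,(\mathbb 1-2\xi\xi^\dagger)\sqrt\rho\big),\qquad|\xi|\le1 .
$$

These satisfy $\|B\|\le\max_i\rho_i<1$. The integrand of the fourth moment therefore has uniform Gaussian decay for all covariances near $\Sigma_0$. It follows that $\psi_*$ has bounded fourth moment there, and that its mean and variance are smooth in the covariance. By Result 1(a), $\psi_*$ is unbiased.

### 2. A truncated Schur expansion

Let $\mu=(\mu_1\ge\dots\ge\mu_p\ge0)$ label the irreducible polynomial representations $\pi_\mu$ of $GL_p(\mathbb C)$. Their restrictions to $U(p)$ are irreducible and inequivalent. Their characters are the Schur polynomials [17],

$$
\chi_\mu(x)=\det[x_i^{\mu_j+p-j}]/\Delta,\qquad\Delta=\det[x_i^{p-j}].
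$$

Let $H$ be a power series with $H(0)=1$. Write $1/H(x)=\sum_k(-1)^kd_kx^k$ and $\prod_{i=1}^pH(x_i)=\sum_\mu a_\mu\chi_\mu(x)$. Then

$$
\sum_{\mu_p\ge1}a_\mu\chi_\mu(x)=\Big[\prod_{i=1}^px_iH(x_i)\Big]\sum_{k\ge0}d_{p+k}\,c_k(x), \tag{A3}
$$

where $c_k(x)$ means $c_k(\mathrm{diag}\,x)$. Sums of this type are treated in general in [18]; we give a direct proof.

Multiplying the full expansion by $\Delta$ gives

$$
\det[x_i^{p-j}H(x_i)]=\sum_\mu a_\mu\det[x_i^{\mu_j+p-j}].
$$

The terms with $\mu_p\ge1$ supply exactly the monomials that contain every $x_i$. On the left, keeping these monomials replaces $H$ by $H-1$ in the last column.

Now divide row $i$ by $H(x_i)$. The last column becomes $\sum_{n\ge1}(-1)^{n-1}d_nx_i^n$. Terms with $n<p$ repeat another column and drop out. Moving the last column to the front shows that the term $n=p+k$ contributes

$$
(-1)^kd_{p+k}\,x_1\cdots x_p\,\chi_{(k)}(x)\,\Delta .
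$$

Since $c_k=(-1)^k\chi_{(k)}$, this proves Eq. (A3).

### 3. Variance

Let $\mathcal P_\mu\subset L^2(\mathbb Q)$ be the span of the matrix elements of $\pi_\mu(Z)$. Under $\mathbb Q$, the distribution of $Z$ is invariant under left and right multiplication by unitary matrices. By Schur orthogonality, the spaces $\mathcal P_\mu$ are mutually orthogonal and

$$
(\chi_\mu(BZ),\chi_\mu(B'Z))=\kappa_\mu\,\chi_\mu(BB'^\dagger)
$$

for constants $\kappa_\mu$.

Write $E_B=\sum_\mu\epsilon_\mu\chi_\mu(BZ)$. Comparison with Eq. (A2) shows that $\epsilon_\mu^2\kappa_\mu$ are the Schur coefficients of $\prod_i(1-x_i)^{-N}$.

Let $\Pi$ be the orthogonal projection onto the closed sum of the $\mathcal P_\mu$ with $\mu_p\ge1$. We apply Eq. (A3) twice. First take $H=e^x$, for which $d_k=1/k!$. Then take $H=(1-x)^{-N}$, for which $d_k=\binom Nk$. This gives

$$
\Pi E_B=E_B\,\det(BZ)\,\Phi(BZ), \tag{A4}
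$$

$$
\|\Pi E_B\|^2=\frac{\det(BB^\dagger)}{\det(\mathbb 1-BB^\dagger)^N}\sum_k\binom N{p+k}c_k(BB^\dagger). \tag{A5}
$$

Set $B=\mathrm{diag}(t,\rho_1,\dots,\rho_r)$ and differentiate Eq. (A4) at $t=0$:

$$
\Pi(Z_{00}E_A)=g_0E_A. \tag{A6}
$$

Since $\Pi E_A=0$, dividing Eq. (A5) by $|t|^2$ and letting $t\to0$ yields

$$
\langle|g_0|^2\rangle_{\Sigma_0}=D\|g_0E_A\|^2=\prod_i\rho_i^2\sum_k\binom N{p+k}c_k(\rho^2). \tag{A7}
$$

Multiply the right-hand side by $z^N$ and sum over $N$, using $\sum_N\binom Nnz^N=z^n/(1-z)^{n+1}$ and Eq. (6). The result is

$$
\frac z{(1-z)^2}\prod_{i=1}^r\frac{\rho_i^2z}{1-(1-\rho_i^2)z}.
$$

The product is $\langle z^{G_1+\dots+G_r}\rangle$, so this is the generating function of $N_{\rm eff}$. Thus $\langle|g_0|^2\rangle_{\Sigma_0}=N_{\rm eff}$.

Rotating the phase of $u_1$ preserves the reference distribution and rotates the phase of $g_0$. Hence $\langle g_0^2\rangle_{\Sigma_0}=0$, and $\langle\psi_*^2\rangle_{\Sigma_0}=2\tau^2N_{\rm eff}=\mathcal I$.

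### 4. Unbiased functions

Let $\psi$ be unbiased, and define

$$
F(B)=(E_B,\psi E_A),\qquad\|B\|<1 .
$$

This function is holomorphic because $\psi E_A\in L^2(\mathbb Q)$. We first show that it vanishes on all singular $B$.

For singular $B$ near $A$, the density proportional to $|E_B|^2$ has its covariance in $\mathcal N$. This is because the off-diagonal blocks of a positive definite matrix and of its inverse have equal rank. Therefore $(E_B,\psi E_B)=0$.

Put $B=UV$ and $B'=U'V'$, with $U,U'\in\mathbb C^{p\times r}$ and $V,V'\in\mathbb C^{r\times p}$ near the factors $U_0=V_0^\dagger=(0,\sqrt\rho)^{\mathsf T}$ of $A$. The function $(E_B,\psi E_{B'})$ is holomorphic in $(U,V)$ and antiholomorphic in $(U',V')$. It vanishes when the two pairs coincide, so it vanishes identically.

Taking $B'=A$ gives $F(UV)=0$ on an open set, and hence on the whole convex domain $\|U\|,\|V\|<1$. By the singular value decomposition, every singular $B$ in the unit ball is such a product.

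Next expand $F=\sum_\mu F_\mu$, where

$$
F_\mu(B)=\epsilon_\mu(\chi_\mu(BZ),\psi E_A)=\mathrm{tr}[T_\mu\pi_\mu(B)]
$$

for some matrices $T_\mu$. Character orthogonality gives

$$
F_\mu(B)=\dim\pi_\mu\int_{U(p)}\overline{\chi_\mu(O)}\,F(OB)\,dO,
$$

so each $F_\mu$ vanishes on singular matrices.

Suppose $\mu_p=0$ and let $J=\mathrm{diag}(0,1,\dots,1)$. Then $\pi_\mu(J)\ne0$, since its trace is the dimension of the corresponding representation of $GL_r$. We have

$$
\mathrm{tr}[T_\mu\pi_\mu(O)\pi_\mu(J)\pi_\mu(O')]=0
$$

for all unitary $O,O'$. By irreducibility the $\pi_\mu(O)$ span the full matrix algebra, which forces $T_\mu=0$.

Only terms with $\mu_p\ge1$ remain, so $F(B)=(\Pi E_B,\psi E_A)$. Differentiating with respect to $B_{00}$ at $A$ and using Eq. (A6) gives

$$
\langle\psi Z_{00}\rangle_{\Sigma_0}=\langle\psi g_0\rangle_{\Sigma_0}. \tag{A8}
$$

### 5. Response to a GWB

Near $\Sigma_0$, the set $\mathcal N$ is a smooth manifold with tangent space $\delta C_{00}=0$. The matrix $\Sigma_{\rm GW}$ has $\delta C_{00}=\tau$. It is therefore the sum of a tangent vector and a perturbation of the entry $C_{00}$ and its conjugate alone.

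Gaussian likelihood ratios are differentiable in $L^2$, so we may differentiate $\langle\psi\rangle$ under the integral. The tangent vector contributes nothing, because $\psi$ has zero mean on $\mathcal N$. The remaining perturbation has score $2\tau\,\mathrm{Re}\,Z_{00}$. By Eq. (A8),

$$
\partial_\Omega\langle\psi\rangle\big|_{\Omega=0}=2\tau\,\mathrm{Re}\langle\psi Z_{00}\rangle_{\Sigma_0}=\langle\psi\psi_*\rangle_{\Sigma_0}.
$$

This is Eq. (11). The final claim follows from the Cauchy–Schwarz inequality. ∎

## Appendix B: Proof of Result 3

**(a)** Consider one frequency bin, with reference $\Sigma_0$. Shrinking $\mathcal U$ only strengthens the claim. We may thus assume that the likelihood ratios $\ell_\Sigma$ relative to $\Sigma_0$ are square integrable for all $\Sigma\in\mathcal U$.

Let $S$ be the score for $\Omega$ at $\Sigma_0$. Any real function orthogonal to all $\ell_\Sigma$ is unbiased, and so by Eq. (11) it is orthogonal to $S-\psi_*$. Hence $S-\psi_*$ lies in the closed span of the $\ell_\Sigma$. Because it has zero mean, it also lies in the closed span of the $\ell_\Sigma-1$.

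For any $\varepsilon>0$ we can therefore choose $\Sigma^{(1)},\dots,\Sigma^{(n)}\in\mathcal U$ and real numbers $b_j$ such that

$$
R=\sum_jb_j(\ell_{\Sigma^{(j)}}-1)\qquad\text{satisfies}\qquad\langle(S-R)^2\rangle_{\Sigma_0}<\mathcal I+\varepsilon .
$$

Now draw the noise covariance independently in each epoch. Choose $\Sigma^{(j)}$ with probability $\delta/n-\Omega b_j$, and $\Sigma_0$ otherwise. For fixed $0<\delta<1$, these are valid probabilities when $|\Omega|$ is small. After adding the GWB, the data follow a smooth finite mixture of Gaussians with positive weights, which is differentiable in quadratic mean.

Let $S_j$ be the score for $\Omega$ at $\Sigma^{(j)}$. The inequality $(\sum_jv_j)^2/\sum_jp_j\le\sum_jv_j^2/p_j$, valid for $p_j>0$, bounds the Fisher information of the mixture at $\Omega=0$ by

$$
\frac{\langle[(1-\delta)S-R]^2\rangle_{\Sigma_0}}{1-\delta}+\frac\delta n\sum_j\langle S_j^2\rangle_{\Sigma^{(j)}} .
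$$

For small $\delta$ this is below $\mathcal I+2\varepsilon$. Making the construction independently in every bin gives an information per epoch $\mathcal J$ that exceeds $\sum_f\mathcal I_f$ by as little as we wish.

We now use the standard power bound ([19], Chs. 7 and 15). For $L$ independent observations from a family that is differentiable in quadratic mean with information $\mathcal J$, a test of asymptotic level $a$ has limiting power at most $F_{\rm G}(v\sqrt{\mathcal J}-z_a)$ at the parameter value $v/\sqrt L$.

The false-alarm probability under our mixture is at most its worst-case value. The detection probability under the mixture is at least its worst-case value. Taking $v=\lambda(\sum_f\mathcal I_f)^{-1/2}$ and letting $\varepsilon\to0$ proves (a).

**(b)** Without a GWB, the $\Psi_\nu$ are independent and have exactly zero mean by Result 1. On small neighborhoods, Appendix A shows that their fourth moments are bounded and their variances are bounded away from zero. Lyapunov's central limit theorem and the law of large numbers then make the left side of Eq. (15) asymptotically standard normal, uniformly over the noise covariances.

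For $\Omega=\lambda\sigma$, the mean of $\Psi_\nu$ is $\Omega$ times a response coefficient, up to $O(\Omega^2)$. Both this coefficient and the variance are continuous in the covariances. By Result 2, both equal $\sum_f\mathcal I_f$ at the reference. The same limit theorems show that the statistic is asymptotically normal with unit variance, and with a mean that tends to $\lambda$ uniformly as the neighborhoods shrink. ∎

## References

[1] B. Allen and J. D. Romano, Phys. Rev. D **59**, 102001 (1999).

[2] E. Thrane, N. Christensen and R. Schofield, Phys. Rev. D **87**, 123009 (2013).

[3] E. Thrane, N. Christensen, R. M. S. Schofield and A. Effler, Phys. Rev. D **90**, 023013 (2014).

[4] K. Janssens et al., *Coherent injection of magnetic noise and its impact on gravitational-wave searches*, arXiv:2505.11903.

[5] M. W. Coughlin et al., arXiv:1606.01011 and arXiv:1802.00885.

[6] P. M. Meyers, K. Martinovic, N. Christensen and M. Sakellariadou, Phys. Rev. D **102**, 102005 (2020).

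[7] Y. Himemoto, A. Nishizawa and A. Taruya, arXiv:2302.03336.

[8] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2608.23477.

[9] T. D. Gamble, W. M. Goubau and J. Clarke, Geophysics **44**, 53 (1979).

[10] N. Sturma, M. Drton and D. Leung, arXiv:2208.11756, and references therein on the tetrads of Spearman and Wishart.

[11] M. Kuroki and J. Pearl, Biometrika **101**, 423 (2014); W. Miao et al., arXiv:1808.04945.

[12] L. A. Stefanski, Commun. Stat. Theory Methods **18**, 4335 (1989).

[13] I. Andrews and T. B. Armstrong, arXiv:1501.06630.

[14] J. Neyman and E. L. Scott, Econometrica **16**, 1 (1948).

[15] P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models* (Johns Hopkins University Press, 1993).

[16] J. Faraut and A. Korányi, J. Funct. Anal. **88**, 64 (1990).

[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995).

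[18] I. M. Gessel, J. Combin. Theory A **53**, 257 (1990).

[19] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998).
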